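# NÉEL ORDER AT ANY STRENGTH OF RANDOM FRUSTRATION IN THE TWO-DIMENSIONAL LARGE-*N* QUANTUM ANTIFERROMAGNET

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the square-lattice quantum non-linear σ-model with a concentration δ of randomly placed defective bonds, in the large-$N$ limit. The length constraint is imposed at every site, and the disorder is treated exactly. For any $\eta>0$ and small quantum coupling $g\sim1/s$, we prove that the ground state has nearly saturated Néel order if $\delta\le g^{2+\eta}$, whatever the signs and strengths of the defective bonds. In this regime there is no critical ferromagnetic coupling, in contrast to the estimate $|K_c|/J\sim\delta^{-1/2}$. The instability predicted for classical spins at every $\delta>0$ is also absent. The proof shows that a cluster of frustrating bonds, integrated out together with a wide enough collar, leaves only unfrustrated couplings.

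PACS Indices: 75.10.Jm, 75.50.Ee, 75.50.Lk

---

The low-energy physics of the square-lattice Heisenberg antiferromagnet is described by the quantum non-linear σ-model.¹ Aharony et al. modeled the holes in lightly doped La₂CuO₄ as ferromagnetic bonds $K<0$ scattered among antiferromagnetic bonds $J$.² A strong bond of this kind cants the classical spins around it in a dipolar pattern.³ Whether a small concentration δ of such bonds destroys Néel order is still debated.

Rodriguez, Bonča and Ferrer found that order is lost at $|K_c|/J\sim\delta^{-1/2}$.⁴ They used the classical large-$N$ σ-model with a uniform Lagrange multiplier and the coherent potential approximation (CPA), supported by diagonalization of a $4\times4$ cluster. Renormalization of quenched classical dipoles predicts instead that any $\delta>0$ destroys order.⁵ Thermally fluctuating dipoles have also been studied, including by Schwinger bosons with a separate multiplier on the defect.⁶ For $K=-J$, recent spin-1/2 variational calculations find order up to $\delta\approx0.2$,⁷ while a semiclassical study of the ferromagnetic analogue predicts that arbitrarily weak frustration drives the stiffness to zero.⁸ Néel order has now been proved for the pure spin-1/2 square lattice, and for nearly uniform couplings in three or more dimensions.⁹ Those theorems do not cover bonds of the wrong sign.

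Here we return to the large-$N$ model of Ref. 4. We restore its quantum fluctuations, and we drop both the CPA and the uniform multiplier.

Let each bond of an $L\times L$ torus be defective with probability δ, independently. Put $j_{xy}=1$ on ordinary bonds and $j_{xy}=K_{xy}/J$ on defective ones, where the $K_{xy}$ are arbitrary real numbers. The $N$-component unit Néel field has the action

$$\mathcal S=\frac{N}{4g}\int d\tau\Big[\sum_x|\partial_\tau\vec n_x|^2-2\sum_{\langle xy\rangle}j_{xy}\,\vec n_x\cdot\vec n_y\Big],\tag{1}$$

with $g\sim1/s$ for spin $s$. At $N=\infty$ and zero temperature, $G_{xy}=\langle\vec n_x\cdot\vec n_y\rangle$ obeys¹⁰

$$G=gA^{-1/2},\qquad A_{xy}=\lambda_x\delta_{xy}-j_{xy},\qquad G_{xx}=1,\tag{2}$$

with $A$ positive definite. The solution exists and is unique, since it minimizes the strictly convex function $g^2\,{\rm tr}\,G^{-1}-{\rm tr}\,jG$ over positive definite matrices with unit diagonal. The squared Néel moment is $m_L^2=L^{-4}\sum_{xy}G_{xy}\le1$.

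**Theorem.** *For every $0<\eta<1$ there is $g_0>0$ such that, if $g\le g_0$ and $\delta\le g^{2+\eta}$, then*

$$\liminf_{L\to\infty}\ \mathbb E\Big[\inf_{\{K_{xy}\}}m_L^2\Big]\ \ge\ 1-\eta .\tag{3}$$

The average is over the positions of the defects. Their strengths may therefore be unbounded, and may depend on the positions.

The proof first adds counterterms to $A$ that cut all the defects out of the lattice. The counterterms are then reduced, scale by scale, while growing regions around the defects are integrated out. At every step the remaining couplings are unfrustrated. Zero-point motion finally allows the counterterms to be set to zero.

*Quantum Non-linear σ-model.* Write $B(f)=\langle f,Bf\rangle$ for a symmetric matrix $B$, summed over components if $f$ is vector-valued. The Schwarz inequality gives $f_x^2\le(A^{-1/2})_{xx}\langle f,A^{1/2}f\rangle$. Hence the constraint implies

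$$g\,\|f\|_\infty^2\le\|f\|_2\,A(f)^{1/2}.\tag{4}$$

Thus no localized mode can be very soft, whatever the $K_{xy}$.

For any nearest-neighbor matrix $B$ and any cutoff function χ we have

$$B(\chi f)=\langle\chi^2f,Bf\rangle-\sum_{\langle xy\rangle}B_{xy}(\chi_x-\chi_y)^2f_x\cdot f_y.\tag{5}$$

Given a frequency ω, define the *slow field* as vectors $\Phi_x$ whose Gram matrix is $G\,\mathbf 1(A\le\omega^2)$. Then

$$|\Phi_x|\le1,\qquad \Phi_x\cdot(A\Phi)_x\le\omega^2,\qquad 1-|\Phi_x|^2=g\int_{\Omega>\omega}\frac{d\mu_x(\Omega)}{\Omega},\tag{6}$$

where $\mu_x$ is the spectral measure of $A^{1/2}$ at $x$.

*Geometry of the Defects.* Distances are taken in the maximum norm, and $\Lambda(x,r)$ is the ball of radius $r$. The annulus $\{a\le|y-x|<a'\}$ has width $a'-a$. We write $\mathcal A(x,\rho)$ for the case $a=\rho$, $a'=2\rho$.

A *circuit* is a simple nearest-neighbor loop around an annulus. A family of disjoint circuits defines a cutoff: $\chi_y$ is the fraction of them that contain or enclose $y$. For at least $\rho/2$ circuits in $\mathcal A(x,\rho)$, the sum $\sum(\nabla\chi)^2$ is bounded by an absolute constant.

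Fix an integer $p>18$ with $(2p+6)/(p-18)<2+\eta$, and put $\nu=2(p+3)^2$. We then choose a small ε, a large power of two $M$, and finally a small $g_0$, in that order. Constants $C$ do not depend on $M$, $g$, $L$, the couplings, or the stage of the construction. Constants $C_M$ may depend on $M$. Define

$$\ell_0=g^{-1/(p-18)},\qquad R_k=\ell_k^{\,p},\qquad W_k=\ell_k^{\,p+2},\qquad \ell_{k+1}=\ell_k^{\,p+3}.\tag{7}$$

We sort the defects into levels, as in multiscale analysis.¹¹ Let $D_0$ be the set of ends of defective bonds. A site $x\in D_k$ belongs to $D_{k+1}$ if $\Lambda(x,W_k)$ contains $\nu+1$ sites of $D_k$ at mutual distances above $\ell_k$. Put $E_k=D_k\setminus D_{k+1}$. For $x\in E_k$, the set $D_k\cap\Lambda(x,W_k)$ is then covered by ν *cores*, that is, balls of radius $\ell_k$ centered in $D_k$.

Membership in $D_k$ is independent for sites more than $\ell_k$ apart. Its probability therefore obeys $\pi_{k+1}\le(9W_k^2\pi_k)^{\nu+1}$, with $\pi_0\le4\delta$. By induction,

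$$\pi_k\le\ell_k^{-2p-6}.\tag{8}$$

Let $k_*$ be the first $k$ with $L\le10W_k$. By (8), $D_{k_*}$ is empty with probability tending to one as $L\to\infty$. We assume this from now on.

**Lemma 1.** *Let $a\ge1$. Take as obstacles the neighborhoods of radius $3\min(a,M^2R_j)$ of any of the sets $E_j$ with $R_j\le a$, together with at most ν balls of radius $3a$. Then an annulus of width $w$ contains at least $(1-\sigma)w-Ca$ disjoint circuits avoiding the obstacles, where $\sigma\to0$ as $g\to0$.*

*Proof.* By the planar dual form of Menger's theorem, it suffices to count the unobstructed sites on any self-avoiding path across the annulus, with diagonal steps allowed. Suppose that every path of displacement $d$ has at least $\theta_{j-1}d-\beta_{j-1}$ sites outside the obstacles of levels below $j$. Initially $\theta=1$ and $\beta=0$.

Cut a path into pieces, each ending when it first reaches distance $W_j/4$ from its start, with one shorter final piece. The level-$j$ obstacles met by a piece lie in ν squares of side $a_j\le8\min(a,M^2R_j)$. Delete in turn the stretch between the first and last visits to each square. At most $\nu+1$ subpaths remain, and at most $\nu(a_j+2)$ of the displacement is lost. We may therefore take

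$$\beta_j=(\nu+1)\beta_{j-1}+\nu(a_j+2)+1,\qquad \theta_j=\theta_{j-1}-5\beta_j/W_j .$$

By (7), $\beta_j\le C\min(a,M^2R_j)$, and $\sum_j\beta_j/W_j\to0$ as $g\to0$. One further deletion handles the ν balls. ∎

Call a site *deep* at stage $k$ if its distance from $E_j$ exceeds $2M^2R_j$ for all $j<k$. Lemma 1 with $a=M^2R_{k-1}$ shows that every annulus of width at least $\ell_k/5$ contains a circuit whose sites and neighbors are deep. At stage $0$ all sites are deep.

*Unfrustrated Networks.* We add counterterms to $A$:

$$B=A+\sum_{x\in D_0}t_xP_x,\qquad P_x(f)=\sum_{y\sim x,\ y\notin D_0}(f_x+f_y)^2,\qquad0\le t_x\le1.\tag{9}$$

Let $\mathcal H\supset D_0$ be a set of sites, whose connected components we call *holes*. We call $(B,\mathcal H)$ *unfrustrated* if every hole $H$ satisfies

$$\kappa_H(y,z)\equiv B_{yH}(B_{HH})^{-1}B_{Hz}\ge0\qquad(y\ne z\text{ outside }\mathcal H).$$

Integrating out the holes then leaves a positive definite Schur complement $\hat B$. Its off-diagonal entries are $-c_{yz}\le0$, with $c_{yz}\ge1$ for neighbors.

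Such a matrix, and each of its principal submatrices, has a non-negative inverse. So the maximum principle holds outside the holes, and $h_0=\hat B^{-1}1$ is positive. If $h\ge0$, and $f$ vanishes wherever $h$ does, expansion of the squares gives

$$B(f)\ge\hat B(f)=\sum_y|f_y|^2\frac{(\hat Bh)_y}{h_y}+\sum_{\{y,z\}}c_{yz}h_yh_z\Big|\frac{f_y}{h_y}-\frac{f_z}{h_z}\Big|^2.\tag{10}$$

The sums run over sites outside $\mathcal H$ with $h>0$.

A *state of stage $k$ and reach $r$* is an unfrustrated pair with two further properties:

- $t=0$ outside $D_k$, and $t=1$ on $D_{k+1}$.
- Every site of $\mathcal H$ lies within $r$ of $D_k$, or within $R_j$ of $E_j$ for some $j<k$.

Stage $k$ begins with reach $0$ and $t=1$ on all of $D_k$. For $k=0$ we take $\mathcal H=D_0$. This is unfrustrated because the counterterms cancel every bond leaving $D_0$. Our goal is to reach stage $k_*$, where $B=A$.

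*Regularity Outside the Holes.* Suppose that stage $k$ has begun, and write $\ell=\ell_k$. We use scales $\rho\le L/10M$. Call $y$ *ρ-regular* if

$${\rm dist}(y,D_k)>M^2\rho,\qquad{\rm dist}(y,E_j)>R_j+M^2\min(R_j,\rho)\quad(j<k).$$

For a power of two ρ and a state of reach $r$, call $(x,\rho)$ *admissible* if both of the following hold:

- For each $j<k$, either $R_j\le\rho/M$ or ${\rm dist}(x,E_j)>R_j+M\rho$.
- Either ${\rm dist}(x,D_k)>r+M\rho$, or else $\rho\ge M^2(\ell+r)$ and ν cores cover $D_k\cap\Lambda(x,M\rho)$.

For an admissible pair, call a site of $\Lambda(x,M\rho/2)$ *free* if it is $(\rho/M^3)$-regular. Free sites lie outside the holes. A circuit is free if its sites and their neighbors are free.

The sites that are not free, and their neighbors, are covered by the obstacles of Lemma 1 with $a=\rho/M$. There are none if $\rho<M$. Hence an annulus of width $w$ in $\Lambda(x,8\rho)$ has at least $w-\varepsilon\rho/2$ disjoint free circuits.

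Given $h\ge0$, call a free circuit *calm* if $\max h\le(1+\varepsilon)\min h$ over the circuit and its neighbors.

**Lemma 2.** *(a) If $y$ is ρ-regular, then $\mu_y[0,1/\rho]\le C\rho^{-1.9}$.*

*(b) Let $(x,\rho)$ be admissible. Let $h\ge0$ outside the holes, with $\hat Bh\ge0$ in $\Lambda(x,M\rho/2)$. Then each annulus of width $w$ in $\Lambda(x,8\rho)$ contains at least $w-\varepsilon\rho$ disjoint calm circuits.*

*(c) Suppose also that $(x,\rho')$ is admissible for all powers of two $\rho'\le\rho$. Then $h$ is within a factor $2\rho^{3\varepsilon}$ of $h_x$ on every calm circuit of $\mathcal A(x,\rho)$ and its neighbors. Moreover,*

$$f_x^2\le C\rho^{7\varepsilon}B(f)\qquad\text{if }f_y=0\text{ for }|y-x|\ge\rho.\tag{11}$$

*Proof.* We use induction on the scale. Part (a) is trivial for $\rho\le2$. Assume it up to scale $\rho/M^3$. Regularity at one scale implies regularity at smaller scales. So (a) and (6) give, at an $a$-regular site,

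$$1-|\Phi_y|^2\le Cg\big[1+\min(1,a^{-1.9})/\omega\big].\tag{12}$$

For (b), take $\omega=1/M^2\rho$. By (12), $|\Phi|\ge1-C_Mg$ on free sites.

We construct a logarithmic cutoff χ from the circuits of Lemma 1. First average the cutoffs of the dyadic annuli about $x$ between radii $16\rho$ and $M\rho/2$. Then, for each core present, multiply by one minus the corresponding average about its center, between radii $2\rho/M^2$ and $\rho/M$. For these inner annuli use Lemma 1 with $a=R_{k-1}$.

The result equals one on the free sites of $\Lambda(x,9\rho)$, and it vanishes on and next to $D_k$. It is constant across defective bonds, and $\sum(\nabla\chi)^2\le C/\ln M$. By (5) and (6),

$$B(\chi\Phi)=A(\chi\Phi)\le C/\ln M .$$

We may assume $h>0$, by adding a vanishing multiple of $h_0$. Put $\psi=\ln(h/|\Phi|)$. On a free bond,

$$h_yh_z\Big|\frac{\Phi_y}{h_y}-\frac{\Phi_z}{h_z}\Big|^2\ge4|\Phi_y||\Phi_z|\sinh^2\frac{\psi_y-\psi_z}{2}.$$

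Hence (10) gives $\sum(\nabla\psi)^2\le C/\ln M$ over the free bonds of $\Lambda(x,9\rho)$. This step adapts a standard proof of two-dimensional Liouville theorems.¹² It follows that $\sum|\nabla\psi|\le C\rho/\sqrt{\ln M}$. For large $M$, at most $\varepsilon\rho/2$ disjoint free circuits can then fail to be calm. This proves (b).

For (c), choose at each dyadic $\rho'\le\rho$ a calm circuit in $\mathcal A(x,\rho')$, and another in $\mathcal A(x+(3\rho',0),2\rho')$. The second meets the circuits about $x$ at both scales $\rho'$ and $2\rho'$. Along this chain $h$ changes by at most $(1+\varepsilon)^2$ per scale, which proves the first claim.

For (11), take $h=h_0$ and $u=f/h$. By (10), $\sum h_yh_z(u_y-u_z)^2\le B(f)$. Each annulus offers at least $\rho'/2$ calm circuits. So we can choose one with length at most $C\rho'$ that carries at most $CB(f)/\rho'$ of this sum. Then $u$ varies by at most $C\rho^{3\varepsilon}B(f)^{1/2}/h_x$ on each circuit of the chain. It vanishes on the last one, and summing gives (11).

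For (a), use the initial state of the stage, which has reach $0$. There $(y,\rho')$ is admissible for all dyadic $\rho'\le\rho$. Take the largest such $\rho'$, and let χ be the cutoff of the free circuits in $\mathcal A(y,\rho'/2)$. Put $\zeta=\sin(\pi\chi/2)$. Adding (5) for ζ and for $\cos(\pi\chi/2)$ gives

$$B(\zeta f)=A(\zeta f)\le A(f)+C\rho^{-2}\|f\|_2^2 .$$

Now take $f=\mathbf 1(A\le\rho^{-2})\delta_y$. Then $f_y=\|f\|_2^2=\mu_y[0,1/\rho]$ and $A(f)\le\rho^{-2}\|f\|_2^2$. Applying (11) to $\zeta f$ gives $\mu_y[0,1/\rho]\le C\rho^{7\varepsilon-2}$. The constant does not depend on the one assumed in the induction, which only restricts $g_0$. ∎

*Decay of Dipole Fields.* The ratio of two solutions is almost as smooth as a harmonic function.

**Lemma 3.** *For every $\alpha<1$ there is a power of two $M_0$ with the following property, once ε is small and ρ is large. Let $(x,\rho)$ be admissible, and let $Bh=Bv=0$ in $\Lambda(x,M\rho/2)$. Suppose that $|v|\le h$ outside the holes, that $x\notin\mathcal H$, and that $h_x>0$. Let $o(\rho)$ be the oscillation of $u=v/h$ over the sites of $\Lambda(x,\rho)\setminus\mathcal H$ with $h>0$. Then $o(\rho/M_0)\le M_0^{-\alpha}o(\rho)$.*

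*Proof.* Subtract a multiple of $h$ from $v$ and rescale, so that $0\le u\le1$ in $\Lambda(x,\rho)$. Consider any sequence of such problems with $\varepsilon\to0$ and $\rho\to\infty$, and measure lengths in units of ρ. We show that a subsequence of the $u$ converges uniformly on $\Lambda(x,\rho/4)$ to a harmonic function $U$. Such a function oscillates by at most $C/M_0$ on the smaller ball, so the lemma follows by contradiction. All constants in this proof are absolute.

Let Γ be the set of bonds touching calm circuits in $\Lambda(x,\rho)$ of diameter at least $\sqrt\varepsilon\rho$. By Lemma 2(b), each such circuit is crossed by a calm circuit of radius about $2\rho$. That circuit in turn meets a fixed calm circuit of $\mathcal A(x,\rho)$. So we may normalize $h=1+O(\varepsilon)$ on Γ.

Apply (5) and (10) to $\chi v$, where χ is the cutoff of the calm circuits in $\mathcal A(x,\rho/2)$. This gives $\sum_\Gamma(\nabla u)^2\le C$ within $\Lambda(x,\rho/3)$. The fields $\rho\,\mathbf 1_\Gamma\nabla u$ therefore have a subsequential weak $L^2$ limit ξ. By the Schwarz inequality, any set of $o(\rho^2)$ bonds is negligible in their integrals.

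Next fix a small τ. About any point, one of the dyadic annuli between radii $\tau\rho$ and $\sqrt\tau\rho$ carries at most $C/|\ln\tau|$ of the sum $\sum_\Gamma(\nabla u)^2$. On one of its calm circuits, $u$ then oscillates by at most $C|\ln\tau|^{-1/2}$. The maximum principle gives the same bound inside that circuit. Hence a subsequence converges uniformly to a continuous $U$.

Consider a small rectangle. By Lemma 2(b), the number of disjoint calm arcs crossing it horizontally is its height less $o(\rho)$. Each arc contains a forward step in every column. These steps exhaust all but $o(\rho^2)$ of the horizontal bonds, and counting sites leaves only $o(\rho^2)$ other steps. Summing the increments of $u$ along the arcs gives $\xi_1=\partial_1U$ as distributions. Likewise $\xi_2=\partial_2U$.

Finally, the current $c_{yz}h_yh_z(u_z-u_y)$ is conserved, so its flux through each calm circuit vanishes. In a given annulus, take the disjoint circuits of Lemma 2(b), and let $Z_y$ count those that contain or enclose $y$. Then $\sum h_yh_z\nabla u\,\nabla Z=0$.

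The function $Z$ changes by at most one between nearest or diagonal neighbors. Across the annulus it drops by the width less $o(\rho)$. Hence all but $o(\rho^2)$ of the outward steps lower it by one. The bound on diagonal steps then makes all but $o(\rho^2)$ of the transverse differences vanish.

In the limit, $\int\xi\cdot\nabla|y-x'|=0$ over every annulus, $x'$ being its center. After mollification, ξ thus has zero flux through every square. So $\Delta U=0$. ∎

*Removal of the Counterterms.* Fix $k<k_*$ and set

$$R=R_k,\qquad b=\ell^{1/(3\nu+1)},\qquad\theta=b^{-2+1/p}.$$

The definitions give the following fact, for reach $r\ge\ell$. *If $y$ is deep, lies within $2R$ of $E_k$, and has ${\rm dist}(y,D_k)\ge3M^3r$, then $(y,\rho)$ is admissible for every dyadic $\rho\le8R$.* Indeed, the first alternative for $D_k$ holds when $\rho\le2M^2r$, and the second holds otherwise.

Call $x\in E_k$ *isolated at reach $r$* if no site of $D_k$ has its distance from $x$ in $(r,b^2r]$.

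**Lemma 4.** *Consider a state of reach $r$, with $\ell^2\le r\le R/b$, and let $x$ be isolated. Obtain $B'$ by lowering counterterms in $\Lambda(x,r)$. Suppose that $B'(f)\ge\theta B(f)$ for all $f$ supported in $\Lambda(x,br)$. Then a hole $H$ with $\Lambda(x,2r)\subset H\subset\Lambda(x,br)$ can be added so that $(B',\mathcal H\cup H)$ is unfrustrated.*

*Proof.* Choose a deep site $x_0$ at a distance between $4M^3r$ and $8M^3r$ from $x$. The preceding fact applies to it. Choose powers of two with $16M^3r\le\rho_0<32M^3r$ and $br/8<M\rho_1\le br/4$.

Take a free circuit in $\mathcal A(x_0,M\rho_1)$, and let $H$ be the component of its interior containing $x_0$. Let $I$ consist of a free circuit in $\mathcal A(x_0,\rho_0)$ and its interior. Neither circuit touches an old hole. The matrices $B$ and $B'$ differ only within $I$.

Let $S$ be the Schur complement of $B_{HH}$ on $I$. Thus $S(\varphi)$ is the minimum of $B(f)$ over $f$ supported in $H$ with $f=\varphi$ on $I$. Define $S'$ likewise from $B'$. Then $\theta S\le S'\le S$, so $T=S\,S'^{-1}S$ satisfies $S\le T\le S/\theta$.

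For $y$ adjacent to $H$, let $h^y$ solve $Bh^y=0$ in $H$ and equal $\delta_y$ outside. It is non-negative outside the old holes. Block inversion gives

$$\kappa'_H(y,z)=\kappa_{H\setminus I}(y,z)+\langle h^y,Th^z\rangle_I.\tag{13}$$

The first term is non-negative. To see this, integrate out the old holes in $H\setminus I$ first; the remaining block has a non-negative inverse.

If $h^y$ vanishes at $x_0$, then by Lemma 2(c) it vanishes on a circuit enclosing $I$, and hence on $I$. The second term is then zero, and similarly for $h^z$.

Otherwise rescale both functions to equal one at $x_0$. Let $h$ be their sum and $v$ their difference. The second term of (13) is a positive multiple of

$$T(h)-T(v)\ge S(h)-S(v)/\theta .$$

By (11), $S(h)\ge R^{-7\varepsilon}/C$.

The ratio $v/h$ lies in $[-1,1]$ and vanishes at $x_0$. Iterating Lemma 3 downward from $\rho_1$ gives $|v|\le C_Mb^{-\alpha}h$ in $\Lambda(x_0,4\rho_0)\setminus\mathcal H$. Let χ be the cutoff of the calm circuits in $\mathcal A(x_0,2\rho_0)$. By (5) and Lemma 2(c),

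$$S(v)\le B(\chi v)\le C_MR^{6\varepsilon}b^{-2\alpha}.$$

Take $\alpha=1-1/4p$. Since $R$ is a fixed power of $b$, we may choose ε so that $R^{13\varepsilon}\le b^{1/4p}$. For small $g$ we then have $S(v)\le\theta S(h)$, so (13) is non-negative. ∎

We now let the reach run through $r=\ell^2,\ell^2b,\ell^2b^2,\dots$, until it equals $R/\ell$. At each step choose a maximal set of isolated sites at mutual distances above $r$. These sites are then more than $b^2r$ apart. Multiply by θ all counterterms of $E_k$ within distance $r$ of them. Since $A\ge0$, Lemma 4 applies to each chosen site. The new holes are far apart, so together they give a state of reach $br$.

A given site of $E_k$ fails to be isolated in at most $3\nu$ steps, because each core can obstruct at most three. At reach $r$ its counterterm is therefore at most $(r/\ell^3)^{-2+1/p}\le\ell^7/r^2$.

Let $B_r$ be the matrix at reach $r$, and put $B_*=A+\sum_{y\in D_{k+1}}P_y$. Each $P_y(f)$ is at most $16\|f\|_\infty^2$, and the cores contain at most $C\ell^2$ sites. Hence

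$$B_r(f)-B_*(f)\le\ell^{10}r^{-2}\|f\|_\infty^2\tag{14}$$

for $f$ supported in $\Lambda(x,R)$ with $x\in E_k$. At the final reach $R/\ell$, zero-point motion outweighs this remainder.

**Lemma 5.** *For such $f$, $B_*(f)\ge\ell^{12}R^{-2}\|f\|_\infty^2$.*

*Proof.* Suppose instead that $\|f\|_\infty=1$ and $A(f)\le B_*(f)<\ell^{12}/R^2$. We claim that

$$f_y^2\le\ell^{22}/d^2,\qquad d={\rm dist}(y,D_k).\tag{15}$$

This is trivial unless $\ell^4\le d\le R$. In that range, let $r$ be the largest integer power of ℓ not exceeding $d/\ell$. By (14), $B_r(f)\le2\ell^{14}/d^2$. Apply (11) in the state of reach $r$. It gives $f_z^2\le\ell^{15}/d^2$ at every deep site $z$ within distance ℓ of $y$. For $k=0$ this proves (15).

For $k\ge1$ we have $\ell\ge1/g$. Surround $y$, within distance $\ell/2$, by a circuit whose sites and neighbors are deep. Let φ be the restriction of $f$ to this circuit and its interior. Adding (5) for this sharp cutoff and its complement gives $A(\varphi)\le C\ell^{17}/d^2$. Then (4) gives

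$$\|\varphi\|_\infty^2\le C\ell^2g^{-2}A(\varphi)\le C\ell^{21}/d^2,$$

which proves (15).

Summing $\min(1,\ell^{22}/d^2)$ around the ν cores gives $\|f\|_2^2\le C\ell^{22}\ln R\le\ell^{23}$. Now (4) yields $g^2<\ell^{35-2p}$. But (7) gives $g^2\ge\ell^{36-2p}$, a contradiction. ∎

We take $3\nu+1$ more steps, which bring the reach to $R$. In these steps the counterterms of $E_k$ around the chosen isolated sites are set to zero. By (14) and Lemma 5, the part removed is at most $B_*(f)\le B'(f)$. Thus $B'(f)\ge B(f)/2\ge\theta B(f)$, and Lemma 4 again applies.

Every site of $E_k$ is isolated in at least one of these steps. We have therefore reached the initial state of stage $k+1$. By induction we arrive at stage $k_*$, where $(A,\mathcal H)$ itself is unfrustrated.

*Long-range Order.* At stage $k_*$, deep sites are regular at every scale. Take $\omega=L^{-1.6}$. Equation (12) with $a=L/10M$ gives $|\Phi_y|^2\ge1-Cg$ at all deep sites, once $L$ is large.

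Put $e_y=\Phi_y/|\Phi_y|$. For any positive $h$,

$$h_yh_z\Big|\frac{\Phi_y}{h_y}-\frac{\Phi_z}{h_z}\Big|^2\ge|\Phi_y||\Phi_z|\,|e_y-e_z|^2 .$$

So (10) with $h=h_0$, together with (6), gives

$$\sum_{\text{deep bonds}}|e_y-e_z|^2\le2A(\Phi)\le2\omega^2L^2=2L^{-1.2}.\tag{16}$$

Call $x$ *very deep* if ${\rm dist}(x,E_j)>M^4R_j$ for all $j$. A site of $\Lambda(x,8\rho)$ can then fail to be deep only through levels with $M^2R_j\le\rho/M$. Lemma 1 with $a=\rho/M$ therefore supplies the chain of Lemma 2(c), made of deep circuits of length $O(\rho)$, up to $\rho\approx L/100$. At that last scale deep circuits exist about every center. Hence any two very deep sites are joined by a deep path of length at most $CL$.

By (16) and the Schwarz inequality, such sites have $|e_x-e_y|^2\le CL^{-0.2}$. The fast part of $G$ is positive semidefinite, with diagonal entries at most $Cg$ at these sites. Therefore

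$$G_{xy}\ge1-Cg-CL^{-0.2}\tag{17}$$

for all very deep $x$ and $y$, and for all values of the defective couplings.

By (8), the mean fraction of sites that are not very deep is at most $C_M\sum_jR_j^2\pi_j\le C_M\ell_0^{-6}$. This tends to zero with $g$. Since $G_{xy}\ge-1$ for the remaining pairs, (3) follows. ∎

In conclusion, Néel order in the large-$N$ quantum σ-model survives up to a concentration of at least $s^{-2-o(1)}$ at large $s$, uniformly in the strength of the frustration. This establishes, for the quantum model, the non-zero critical concentration proposed in Ref. 4. It also shows that the criterion used there, which compares the variance of the exchange with its squared mean, does not govern the dilute limit of this model. Order persists even when that variance is infinite. There is no conflict with the classical theory,⁵ because the limit $g\to0$ at fixed δ leaves the range of the theorem.

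Some restriction on δ is necessary, as a standard gauge argument shows.¹³ Take $K=-J$ and $1/4<\delta<3/4$. Each bond may be generated by giving it the majority sign with probability $|1-2\delta|<1/2$, and a fair random sign otherwise. Bonds of the first kind do not percolate. Reversing $\vec n$ on one of their clusters preserves the distribution of the couplings, so $\mathbb E\,m_L^2\to0$.

We expect the exponent 2 to be optimal. For $f=\delta_x-\delta_y$, Eq. (2) gives $\langle f,A^{-1}f\rangle\ge2(1-G_{xy})^2/g^2$. A canted bond thus has a polarizability of at least order $g^{-2}$, which should exhaust the stiffness near $\delta\sim g^2$. We have not proved this converse. The theorem is also restricted to $N=\infty$ and small $g$, and the action (1) omits Berry phases. The corresponding statement for the spin-1/2 Hamiltonian is not proved here.
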